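\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Leb}{Leb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Ergodicity and absolute continuity for ODEs switched at singular random times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
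We prove a H\"ormander-type theorem for random switching between vector fields in which the holding times need not have any absolutely continuous component. On a compact invariant set, suppose that no holding law is carried by a set of Hausdorff dimension zero, and that the Lie brackets of length at least two span at one accessible point. If short holding times are possible, the invariant probability measure is unique and absolutely continuous. There are versions with dwell times, and for laws such as Cantor's the usual weak bracket condition suffices. For general singular laws it does not: we construct a system with two invariant probability measures that satisfies the strong bracket condition everywhere and whose holding law has dimension one and support $[0,1]$.
\end{abstract}

\tableofcontents

\section{Introduction}

Take finitely many smooth vector fields $(F^i)_{i\in E}$ on $\R^d$, and let a point follow one of them for a random time, then another, and so on:
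\[
\frac{dX_t}{dt}=F^{I_t}(X_t).
\]
For exponential holding times, the basic result is due to Bakhtin and Hurth \cite{BH} and to Bena\"im, Le Borgne, Malrieu and Zitt \cite{BMZ}. If the fields and their iterated brackets span $\R^d$ at an accessible point (the \emph{weak bracket condition}), then there is at most one invariant probability measure, and it is absolutely continuous.

Hurth and Strickler \cite{HS}, extending \cite{LLC}, let the holding time in state $i$ have an arbitrary law $\mu^i$ and ask when brackets still force ergodicity. They obtain it when each $\mu^i$ dominates a multiple of Lebesgue measure on an interval, provided that these intervals start at $0$, or that the fields are analytic and the switching is suitably irreducible. All these proofs, like the regularity results of \cite{CHW,BT}, push a density of the holding times forward by a submersion. They give no information when the $\mu^i$ are singular.

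We show that no density is needed, and we identify a bracket condition adapted to singular laws. Say that the \emph{commutator condition} holds at a point if the brackets of length at least two span $\R^d$ there, without the help of the fields themselves. In the simplest case, where $0\in\supp\mu^i$, the means are finite and the motion stays in a compact set, our results are the following.
\begin{enumerate}
\item If the commutator condition holds at an accessible point and no $\mu^i$ is carried by a set of Hausdorff dimension zero, then the invariant probability measure is unique and absolutely continuous.
\item If each $\mu^i$ has a uniformly perfect component, for instance a Cantor law, then the weak bracket condition is enough.
\item In the first statement the commutator condition cannot be replaced by the weak, or even the strong, bracket condition.
\end{enumerate}
There is no assumption of genericity, fast switching, contraction, expansion or conservation of volume.

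The closest results on singular noise that we know come from other areas. In simple Lie groups, sets of positive dimension grow under multiplication \cite{dS}, and absolutely continuous stationary measures can be obtained from a spectral gap at high frequencies \cite{Bou,BISG}. These theorems rest on Bourgain's discretised sum-product theory. For random diffeomorphisms, uniqueness and absolute continuity of the non-atomic stationary measure are known, even for finitely supported noise, for classes of systems that expand on average and are close to conservative \cite{BLOR,BZ}. A switched ODE has in general neither kind of structure.

Our proof has three steps. First, the classical bound on the entropy of a stationary measure (see \cite{Led,Bax}) shows that its images under typical holding times all lie in one separable $L^1$ space. Hence the measure is almost invariant, in total variation, under a set of times that still has positive dimension. Second, such a set contains distances of order $2^{-j}$ for a positive proportion of the integers $j$. Commutators of flows multiply times, so they add the exponents $j$. By Schnirelmann's theorem on additive bases, commutators of \emph{bounded} length therefore reach \emph{every} scale. Third, an estimate in the spirit of H\"ormander \cite{Hor} turns this into a spectral gap at high frequencies, of the kind used in \cite{Bou,BISG}, which excludes an almost invariant singular measure.

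Section~\ref{sec:setting} describes the process, Section~\ref{sec:results} states the results, and Section~\ref{sec:appl} gives applications. The proofs of the theorems occupy Sections~\ref{sec:core} to~\ref{sec:counter}.

\section{Setting and first properties}\label{sec:setting}

\subsection{Standing assumptions}

We use the model of \cite{HS}, with $E=\{1,\dots,N\}$. The following is assumed throughout.

\begin{assumption}
The fields $F^i$ are smooth, and a compact set $M\subset\R^d$ is positively invariant under their flows $\varphi^i$. The rates $\lambda^i:\R^d\to(0,\infty)$ are smooth and lie between two positive constants. The matrix $Q(x)=(q_{ij}(x))$ is continuous in $x$, stochastic and irreducible, with zero diagonal. Each $\mu^i$ is a probability measure on $(0,\infty)$ with finite mean.
\end{assumption}

Cutting off far from $M$, we may take the $F^i$ compactly supported; ``analytic'' will mean analytic near $M$. Set
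\[
V^i=F^i/\lambda^i,
\]
and let $\psi^i$ be the flow of $V^i$.

On entering state $i$ at position $x$, the process draws a fresh variable $H$ of law $\mu^i$. It follows $\varphi^i$ until $\int\lambda^i(X_t)\,dt$ reaches $H$, which happens at the point $y=\psi^i_H(x)$. It then switches to state $j$ with probability $q_{ij}(y)$. Let $T_n$ be the switching times and $\tau_t$ the time since the last switch. Then $Z=(X,\tau,I)$ is a strong Markov process \cite[Section 2]{HS}. Its state space $K_M$ consists of the triples $(\varphi^i_t(x),t,i)$ with $x\in M$ and $\mathbb P_{(x,0,i)}(T_1>t)>0$, and its semigroup is denoted by $(P_t)$. Absolute continuity on $K_M$ or on $M\times E$ refers to the product of Lebesgue measure and counting measure.

A point of $K_M$ is \emph{accessible} if, for each of its neighbourhoods $U$ and each $z\in K_M$, one has $P_t(z,U)>0$ for some $t>0$.

\subsection{Reduction to the jump chain}

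The sequence $(X_{T_n},I_{T_n})_{n\ge1}$ is a Feller chain on the compact space $M\times E$. Write $\Pi$ for its kernel. For a measure $\nu$ on $M\times E$, put $\nu_i=\nu(\cdot\times\{i\})$. Then $\nu$ is $\Pi$-invariant exactly when
\begin{equation}\label{eq:stat}
\nu_j=\sum_i q_{ij}\,\nu_i^+\quad(j\in E),\qquad\text{where }\ \nu_i^+=\int(\psi^i_s)_*\nu_i\ \mu^i(ds).
\end{equation}
For bounded $f$ on $K_M$, define
\[
\Ac f(x,i)=\EE_{(x,0,i)}\int_0^{T_1}f(Z_t)\,dt,\qquad \pi_\nu(f)=\frac{\nu(\Ac f)}{\nu(\Ac1)} .
\]

\begin{proposition}\label{prop:chain}
Let $\nu$ range over the $\Pi$-invariant probability measures, of which there is at least one.
\begin{enumerate}
\item Each $\pi_\nu$ is invariant for $Z$, and every ergodic invariant probability measure of $Z$ has this form. If $\nu$ is absolutely continuous, so is $\pi_\nu$.
\item If $\nu$ is unique, then $t^{-1}\int_0^tf(Z_u)\,du\to\pi_\nu(f)$ almost surely, for every starting point and every $f\in C_b(K_M)$.
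\item If $(x^*,0,i^*)$ is accessible, then $x^*\in\supp\nu_{i^*}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start $Z$ with $\tau_0=0$ and $(X_0,I_0)$ of law $\nu$. Then $Z_{T_1}$ has the law of $Z_0$, so
\[
\nu(\Ac P_tf)-\nu(\Ac f)=\EE\int_{T_1}^{T_1+t}f(Z_u)\,du-\EE\int_0^tf(Z_u)\,du=0 .
\]
Thus $\pi_\nu$ is invariant. It inherits absolute continuity from $\nu$ because $(x,t)\mapsto(\varphi^i_t(x),t)$ is a diffeomorphism.

Now start anywhere and let $f\in C_b(K_M)$. By dominated convergence $\Ac f$ is continuous. The variable $\int_{T_n}^{T_{n+1}}f(Z_u)\,du$ has conditional mean $\Ac f(X_{T_n},I_{T_n})$. If we draw a variable of each law $\mu^i$ at every step, we see that these integrals are dominated by an integrable i.i.d.\ sequence. Truncation and the strong law for martingales give
\[
\frac1n\int_0^{T_n}f(Z_u)\,du-\frac1n\sum_{k=1}^{n}\Ac f(X_{T_k},I_{T_k})\to0,\qquad\frac{T_{n+1}-T_n}{n}\to0
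\]
almost surely. Almost surely, all limit points of the empirical measures of a Feller chain on a compact space are invariant \cite{Bre}. Hence, almost surely, every sequence of times tending to infinity has a subsequence along which the occupation measures of $Z$ converge to some $\pi_\nu$. This proves (2) and, with Birkhoff's theorem, completes (1).

Let $U$ be an open neighbourhood of an accessible point. By right continuity of the paths, $\int_0^\infty e^{-t}P_t(z,U)\,dt>0$ for all $z$. So $\pi_\nu(U)>0$, which gives (3).
\end{proof}

\section{Absolute continuity and uniqueness of the invariant probability measure}\label{sec:results}

\subsection{Bracket conditions and holding laws}

Given a family of vector fields $(W_l)$, let $\g^k$ be the real span of the brackets $[W_{l_1},[W_{l_2},\dots,W_{l_n}]]$ of length $n\ge k$, and let $\g^k(x)=\{Y(x):Y\in\g^k\}$. By the Jacobi identity, $[\g^k,\g^{k'}]\subset\g^{k+k'}$.

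\begin{definition}
The \emph{weak bracket condition} holds at $x$ if $\g^1(x)=\R^d$. The \emph{commutator condition} holds at $x$ if $\g^2(x)=\R^d$. Unless another family is specified, both refer to $(V^i)$.
\end{definition}

The weak bracket condition is the same for $(V^i)$ and for $(F^i)$. The \emph{strong bracket condition} of \cite{BH,BMZ} asks that the differences $F^i-F^j$, together with the brackets of length at least two of the $F^i$, span $\R^d$. When all rates equal $1$, it lies between our two conditions.

\begin{definition}
A probability measure on $\R$ has \emph{positive dimension} if it is not carried by a Borel set of Hausdorff dimension zero. A probability measure $\sigma$ is \emph{uniformly perfect} if, for some $\kappa\in(0,1)$ and $r_0>0$,
\[
\sigma([s-\kappa r,s+\kappa r])\le\tfrac12\,\sigma([s-r,s+r])\qquad(s\in\supp\sigma,\ 0<r\le r_0).
\]
A nonempty closed set $\Sigma\subset\R$ is \emph{uniformly perfect}, with constant $\kappa$, if for some $r_0>0$, all $s\in\Sigma$ and all $r\in(0,r_0]$, there is $s'\in\Sigma$ with $\kappa r<|s-s'|\le r$.
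\end{definition}

The uniform law on an interval and the Cantor law are uniformly perfect, and the support of a uniformly perfect measure is a uniformly perfect set. A law has positive dimension as soon as it has a nonzero component with a H\"older continuous distribution function, of any exponent. The rest of the law may be atomic.

The next two assumptions concern a point $x^*\in M$.

\begin{assumption}\label{as:A}
One of the following holds.
\begin{itemize}
\item[(A1)] Every $\mu^i$ has positive dimension, and the commutator condition holds at $x^*$.
\item[(A2)] Every $\mu^i$ dominates a positive multiple of a uniformly perfect measure, and the weak bracket condition holds at $x^*$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:B}
One of the following holds.
\begin{itemize}
\item[(B1)] $0\in\supp\mu^i$ for every $i$.
\item[(B2)] The $V^i$ are analytic and $Q$ is globally irreducible: any two states are joined by a path of transitions whose probabilities are positive everywhere.
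\item[(B3)] $q_{ij}(x^*)>0$ for all $i\ne j$. This is automatic when $N=2$.
\end{itemize}
\end{assumption}

Conditions (B1) and (B2) are the counterparts, without densities, of the two hypotheses of \cite{HS}.

\subsection{Main results}

\begin{theorem}\label{thm:ac}
Let $(x^*,0,i^*)$ be accessible, and grant Assumptions~\ref{as:A} and~\ref{as:B}. Then every invariant probability measure of $Z$ on $K_M$, and every invariant probability measure of the jump chain, is absolutely continuous.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $(x^*,0,i^*)$ be accessible, and grant Assumption~\ref{as:A}. Suppose either that {\rm(B1)} holds, or that {\rm(B2)} holds and each $\supp\mu^i$ contains a uniformly perfect set, as is automatic under {\rm(A2)}. Then $Z$ has exactly one invariant probability measure $\pi$ on $K_M$. It is absolutely continuous, and for every starting point and every $f\in C_b(K_M)$,
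\[
\frac1t\int_0^tf(Z_u)\,du\longrightarrow\pi(f)\quad\text{almost surely.}
\]
\end{theorem}

The classical bracket conditions cannot take the place of the commutator condition in (A1), even for laws that barely fail to have a bounded density.

\begin{theorem}\label{thm:counter}
There is a system with three analytic vector fields on a compact annulus $M\subset\R^2$, rates $\lambda^i\equiv1$, a globally irreducible $Q$ and a common holding law $\mu$, such that:
\begin{enumerate}
\item the strong bracket condition holds on all of $M$, and some point $(x^*,0,i^*)$ is accessible;
\item $\supp\mu=[0,1]$, and $\mu(J)\le3|J|\log(1/|J|)$ for all short intervals $J$;
\item $Z$ has at least two invariant probability measures on $K_M$.
\end{enumerate}
\end{theorem}

\begin{remark}
We assume compactness, finite means and smooth rates, which the uniqueness criterion of \cite{HS} does not need, and we obtain no rate of convergence. Non-atomic laws of dimension zero are not covered. In the cases of Theorem~\ref{thm:ac} that are left out of Theorem~\ref{thm:unique}, absolute continuity shows that there are at most countably many ergodic measures, but we do not prove uniqueness.
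\end{remark}

\subsection{A deterministic criterion}

Theorem~\ref{thm:ac} comes from a statement that involves no process. Write $e^{sW}$ for the flow of a smooth compactly supported field $W$. Given a Borel set $A\subset\R$, call a finite measure $m$ on $\R^d$ \emph{$(W,A)$-dominated} if there is a finite measure $m'$ such that $(e^{sW})_*m\ll m'$ for all $s\in A$. This property passes to every finite measure that is absolutely continuous with respect to $m$.

\begin{theorem}\label{thm:core}
Let $W_1,\dots,W_p$ be smooth compactly supported fields, and let $m$ be $(W_l,A_l)$-dominated for each $l$. Assume one of the following.
\begin{itemize}
\item[(a)] Each $A_l$ has positive Hausdorff dimension, and $(W_l)$ satisfies the commutator condition at $x_0$.
\item[(b)] Each $A_l$ has positive mass for some uniformly perfect measure, and $(W_l)$ satisfies the weak bracket condition at $x_0$.
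\end{itemize}
Then $m$ is absolutely continuous on a neighbourhood of $x_0$.
\end{theorem}

\section{Applications}\label{sec:appl}

\subsection{Cantor holding times with a dwell time}

Take analytic fields, rates equal to $1$ and a constant irreducible $Q$, and let every $\mu^i$ be the Cantor law on $[1,2]$. By Theorem~\ref{thm:unique}, the weak bracket condition at an accessible point $(x^*,0,i^*)$ gives a unique invariant probability measure $\pi$, which is absolutely continuous. Yet all convolution powers of the Cantor law are singular, so $\tau_t$ has a singular law. Hence $P_t(z,\cdot)\perp\pi$ for all $z$ and $t$, and convergence in total variation cannot be added to Theorem~\ref{thm:unique}.

\subsection{Linear systems with an on--off input}

Let $F^1(x)=Bx$ and $F^2(x)=Bx+e$, where the eigenvalues of $B$ have negative real parts and $e,Be,\dots,B^{d-1}e$ span $\R^d$. Take rates equal to $1$, and let $M$ be a large invariant ellipsoid. The flows contract a common norm, so the jump chain has a unique invariant probability measure, and the points of its support are accessible. The brackets of length at least two include $\pm B^ke$ for $k\ge1$, so the commutator condition holds everywhere. Since $N=2$, Theorem~\ref{thm:ac} applies to all holding laws of positive dimension and finite mean.

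For $d=1$, $B=-1$ and $e=1$, this says that the random series
\[
\sum_{n\ge0}(-1)^ne^{-(H_1+\dots+H_n)}
\]
has a density whenever the $H_n>0$ are i.i.d., integrable and of positive dimension. Some hypothesis on the law is necessary, since for two large values of $H_n$ the series lives on a null Cantor set.

\subsection{When the commutator condition is automatic}

The hole in the annulus of Theorem~\ref{thm:counter} is necessary.

\begin{proposition}
Suppose that the $V^i$ are analytic and satisfy the weak bracket condition throughout a connected, simply connected open set $\Omega\supset M$. Then the commutator condition holds throughout $\Omega$.
\end{proposition}

\begin{proof}
For $Y\in\g^1$, the curve $t\mapsto((\psi^j_t)^*Y)(x)$ is analytic while the trajectory stays in $\Omega$, and its derivatives of positive order at $0$ lie in $\g^2(x)$. Hence $D\psi^j_t$ carries $\g^2(x)$ onto $\g^2(\psi^j_tx)$, and carries $V^i(x)$ to $V^i(\psi^j_tx)$ modulo that space. By Chow's theorem, the space
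\[
\{(\xi(V^i(x)))_{i\in E}:\ \xi\text{ a covector vanishing on }\g^2(x)\}
\]
does not depend on $x\in\Omega$. If the commutator condition fails somewhere, this space contains some $c\ne0$. There is then a unique smooth one-form $\omega$ that vanishes on $\g^2$ and satisfies $\omega(V^i)=c_i$. Evaluating $d\omega$ on pairs of elements of $\g^1$ shows that $\omega$ is closed, so $\omega=du$. The function $u$ changes at the constant rate $c_i$ along $\psi^i$. Since $M$ is compact and positively invariant, $c=0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}: dominated measures are absolutely continuous}\label{sec:core}

\subsection{Long brackets and good scales}

\begin{lemma}\label{lem:long}
If $\g^2(x)=\R^d$, then $\g^k(x)=\R^d$ for every $k$.
\end{lemma}

\begin{proof}
The fields of $\g^1$ that vanish at $x$ form a subalgebra $\mathfrak h$, and $\g^1=\mathfrak h+\g^2$. If $\g^1=\mathfrak h+\g^k$, then $\g^2=[\g^1,\g^1]\subset\mathfrak h+\g^{k+1}$, so $\g^1=\mathfrak h+\g^{k+1}$. Now use induction and evaluate at $x$.
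\end{proof}

Fix $\beta,\kappa\in(0,1)$. An integer $j\ge0$ is a \emph{good scale} of a probability measure $\sigma$ on $\R$ if every Borel set of mass at least $1-\beta$ contains two points whose distance lies in $(\kappa2^{-j},2^{-j}]$.

\begin{lemma}\label{lem:scales}
\begin{itemize}
\item[(a)] Let $\alpha>0$ and $\kappa=1/2$. There are $\beta$ and $k_0$, depending only on $\alpha$, with the following property. Suppose that $\supp\sigma$ has diameter at most $1$ and that $\sigma(J)\le C_\sigma|J|^\alpha$ for all intervals $J$. Then for each $k\ge k_0$ and all large $n$, there are good scales $j_1,\dots,j_k$ with
\[
n-k\le j_1+\dots+j_k\le n.
\]
\item[(b)] Let $\sigma_0$ be uniformly perfect with constant $\kappa$, and let $\sigma$ be its normalised restriction to a set $\Sigma$ of positive mass. With $\beta=1/6$, all large $j$ are good scales of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
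(a) If $j$ is not good, choose a set $N_j$ of mass at least $1-\beta$ with no distance in $(2^{-j-1},2^{-j}]$. If $j$ is good, put $N_j=\emptyset$. Suppose that fewer than $\beta n$ scales in $[0,n)$ are good, and let $D(s)=\{j<n:s\notin N_j\}$. Then $\int|D(s)|\,\sigma(ds)\le2\beta n$, so $|D(s)|\le4\beta n$ on a set of mass at least $1/2$.

For fixed $D$, the set $\{s\in\supp\sigma:D(s)=D\}$ splits into at most $2^{|D|}$ pieces of diameter at most $2^{-n}$. Indeed, a piece of diameter at most $2^{-j}$ already has diameter at most $2^{-j-1}$ if $j\notin D$, and we cut it in two if $j\in D$. Therefore
\[
\tfrac12\le C_\sigma2^{-\alpha n}\sum_{r\le4\beta n}\binom nr2^r .
\]
For $\beta$ small in terms of $\alpha$, the sum is at most $2^{\alpha n/2}$, so the inequality fails for large $n$. Thus the set $G$ of good scales has lower density at least $\beta$.

The function $n\mapsto|G\cap[0,n)|-\beta n/2$ tends to infinity, so it has a minimum at some $j_0$. Then $|G\cap[j_0,j_0+n)|\ge\beta n/2$ for all $n\ge1$, and in particular $j_0\in G$. Schnirelmann's theorem \cite[Chapter 7]{Nat} states that if a set of positive integers has at least $\gamma n$ elements in $[1,n]$ for every $n$, with $\gamma>0$, then every positive integer is a sum of at most $k_0(\gamma)$ of its elements. Apply it to $\{j-j_0+1:j\in G,\ j\ge j_0\}$. For $n>kj_0$ we obtain
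\[
n-kj_0=\sum_{b=1}^{k'}(j_b-j_0+1),\qquad j_b\in G,\quad k'\le k_0\le k.
\]
Put $j_b=j_0$ for $k'<b\le k$. Then $j_1+\dots+j_k=n-k'$.

(b) Let $B_s=[s-r,s+r]$ with $r=2^{-j}$. Each half of $B_y$ is contained in $B_s$ for every $s$ in that half, so $\int_{B_y}\sigma_0(B_s)^{-1}\sigma_0(ds)\le2$. Let $A\subset\Sigma\cap\supp\sigma_0$ satisfy $\sigma(A)\ge5/6$. By Fubini's theorem,
\[
\int_A\frac{\sigma_0(B_s\setminus A)}{\sigma_0(B_s)}\,\sigma_0(ds)\le\int_\Sigma\frac{\sigma_0(B_s\setminus\Sigma)}{\sigma_0(B_s)}\,\sigma_0(ds)+2\sigma_0(\Sigma\setminus A).
\]
The integral on the right does not depend on $A$, and tends to $0$ with $r$ by the density theorem. The last term is at most $\sigma_0(\Sigma)/3$. So for small $r$ the left side is less than $\sigma_0(A)/2$, and some $s\in A$ has $\sigma_0(B_s\cap A)>\sigma_0(B_s)/2$. Then $B_s\cap A$ is not contained in $[s-\kappa r,s+\kappa r]$.
\end{proof}

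\subsection{Almost invariance}

We begin the proof of Theorem~\ref{thm:core}. In case (a), fix $0<\alpha<\min_l\dim A_l$ and take $\beta,\kappa,k_0$ from Lemma~\ref{lem:scales}. By Lemma~\ref{lem:long} there are brackets $Y_1,\dots,Y_d$ of the $W_l$, each of length at least $pk_0$, that form a basis at $x_0$. In case (b), take any brackets that form a basis at $x_0$, with $\beta=1/6$ and a constant $\kappa$ valid for all $l$. In both cases let $k$ be the largest length. Let $O$ be a ball centred at $x_0$ such that the $Y_a$ form a basis on the closure of the concentric ball $3O$.

Suppose that $m|_O$ is not absolutely continuous. Replacing $m$ by the normalised singular part of $m|_O$, we may assume that $m$ is a singular probability measure carried by $O$.

Let $\eps\in(0,1)$ be small. In the rest of this section, constants $C$ may depend on the objects chosen so far, but \emph{not on $\eps$ or on the sets and measures chosen next}.

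Fix $l$ and let $m'$ be the corresponding dominating measure. Since $L^1(m')$ is separable, $A_l$ is covered by countably many sets
\[
\{s\in J:\ \|(e^{sW_l})_*m-w\,m'\|_{TV}\le\eps/2\},
\]
where $w\in L^1(m')$ and $J$ is a closed interval of length $\eps$. These sets are compact, because the total variation norm is weakly lower semicontinuous. In case (a), one of them, call it $\Sigma_l$, has dimension greater than $\alpha$. By Frostman's lemma it carries a probability measure $\sigma_l$ as in Lemma~\ref{lem:scales}(a). In case (b), one of them has positive mass for the uniformly perfect measure, and we let $\sigma_l$ be the normalised restriction. In both cases,
\begin{equation}\label{eq:almost}
|t|\le\eps\quad\text{and}\quad\|(e^{tW_l})_*m-m\|_{TV}\le\eps\qquad\text{for all }t\in\Sigma_l-\Sigma_l .
\end{equation}

Write $\|\cdot\|$ for the norm of $L^2(\R^d)$. A diffeomorphism $g$ acts unitarily by $U_gu=|\det Dg|^{1/2}\,u\circ g$. Write $U^l_t$ when $g=e^{tW_l}$. Fix $s_l\in\Sigma_l$ and put
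\[
\Ec(u)=\sum_{l=1}^p\int\|U^l_{s-s_l}u-u\|^2\,\sigma_l(ds).
\]

\subsection{A spectral gap at high frequencies}

\begin{lemma}\label{lem:comm}
If $\eps$ is small, there is $n_0$ such that, for all $n\ge n_0$, all $a$ and all $u\in H^2(\R^d)$,
\[
\|Y_au\|\le C\big(2^n\Ec(u)^{1/2}+\eps\|\nabla u\|+2^{-n}\|\nabla^2u\|+\|u\|\big).
\]
Only $n_0$ depends on the $\sigma_l$.
\end{lemma}

\begin{proof}
Write $Y=Y_a=[W_{l_1},[\dots,W_{l_r}]]$, with $r\le k$. For all large $n$ we can choose, for each $b\le r$, a good scale $j_b$ of $\sigma_{l_b}$ so that
\[
n-k\le j_1+\dots+j_r\le n.
\]
In case (b) this is immediate. In case (a), some index $l$ occurs at least $k_0$ times among $l_1,\dots,l_r$. Give the other positions fixed good scales, and apply Lemma~\ref{lem:scales}(a) to the occurrences of $l$.

By Markov's inequality, the set of $s\in\Sigma_l$ with $\|U^l_{s-s_l}u-u\|^2\le\Ec(u)/\beta$ has $\sigma_l$-mass at least $1-\beta$. Taking differences of two of its points, we find $t_b\in\Sigma_{l_b}-\Sigma_{l_b}$ such that
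\[
\kappa2^{-j_b}<|t_b|\le2^{-j_b},\qquad\|U^{l_b}_{\pm t_b}u-u\|^2\le4\Ec(u)/\beta .
\]
The product $\delta=t_1\cdots t_r$ satisfies $\kappa^k2^{-n}\le|\delta|\le2^k2^{-n}$.

Let $\Gamma_t$ be the iterated group commutator of the maps $e^{t_bW_{l_b}}$, bracketed like $Y$. It is a product of at most $3\cdot2^k$ of these maps and their inverses. By unitarity,
\begin{equation}\label{eq:word}
\|U_{\Gamma_t}u-u\|\le C\,\Ec(u)^{1/2}.
\end{equation}
Since $\Gamma_t$ is the identity when some $t_b$ vanishes, Hadamard's lemma gives
\[
\Gamma_t(x)=x+\delta R(t,x),
\]
with $R$ smooth and compactly supported in $x$. Moreover $R(0,\cdot)=\pm Y$. This classical fact follows by induction on $r$ from the identity $STS^{-1}T^{-1}=1+(ST-TS)S^{-1}T^{-1}$, applied to the Taylor series in $t$ of the composition operators.

We have $|t_b|\le\eps$, so $|R(t,\cdot)\mp Y|\le C\eps$. For $0\le\theta\le1$, the maps $x\mapsto x+\theta\delta R(t,x)$ are diffeomorphisms with Jacobian $1+O(\delta)$. Taylor's formula with integral remainder therefore yields
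\[
\|U_{\Gamma_t}u-u\mp\delta\,Yu\|\le C\big(|\delta|\,\eps\|\nabla u\|+\delta^2\|\nabla^2u\|+|\delta|\,\|u\|\big).
\]
Combine this with \eqref{eq:word} and divide by $|\delta|$.
\end{proof}

Let $\Delta_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\xi)$, where $\chi$ is real, smooth, supported in $\{1/2\le|\xi|\le2\}$, and $\sum_{n\in\mathbb Z}\chi(2^{-n}\xi)^2=1$ for $\xi\ne0$.

\begin{lemma}\label{lem:gap}
If $\eps$ is small, there is $n_1$ such that every $f$ supported in $2O$ with $\|f\|=1$ satisfies
\[
\sum_{n\ge n_1}\|\Delta_nf\|^2\le C\big(\Ec(f)+\eps^2\big).
\]
\end{lemma}

\begin{proof}
Let $u=\Delta_nf$, and let $\zeta\in C_c^\infty(3O)$ equal $1$ on $2O$. By Schur's test the commutators $[\zeta,\nabla\Delta_n]$ are uniformly bounded on $L^2$. Since $\zeta f=f$, we get $\|(1-\zeta)\nabla u\|\le C$. The $Y_a$ form a basis on the support of $\zeta$, so
\[
2^{n}\|u\|\le2\|\nabla u\|\le C\sum_a\|Y_au\|+C .
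\]
Apply Lemma~\ref{lem:comm} with $n+b$ in place of $n$. For $n\ge n_0$ and $b\ge0$ it gives
\[
\|u\|\le C\big(2^b\Ec(u)^{1/2}+(\eps+2^{-b})\|u\|+2^{-n}\big).
\]
Fix $b$ large and take $\eps$ small, so that the middle term is absorbed. Then
\begin{equation}\label{eq:one}
\|\Delta_nf\|^2\le C\,\Ec(\Delta_nf)+C4^{-n}\qquad(n\ge n_0).
\end{equation}

It remains to sum over $n$. The generator of $U^l_t$ is $L=W_l+\frac12\operatorname{div}W_l$. Finite sums $\sum_{n\ge1}\pm\Delta_n$ have symbols bounded in the class $S^0_{1,0}$. Their commutators with $L$ have order zero, and are uniformly bounded on $L^2$ \cite[Chapter VI]{Ste}. Averaging over the signs gives $\sum_{n\ge1}\|[L,\Delta_n]v\|^2\le C\|v\|^2$ for all $v$. The formula
\[
[U^l_t,\Delta_n]=\int_0^tU^l_{t-s}[L,\Delta_n]U^l_s\,ds
\]
and Minkowski's inequality then give $\sum_{n\ge1}\|[U^l_t,\Delta_n]f\|^2\le Ct^2$. Hence
\[
\sum_{n\ge1}\|U^l_t\Delta_nf-\Delta_nf\|^2\le2\|U^l_tf-f\|^2+Ct^2 .
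\]
Integrating, we find $\sum_{n\ge1}\Ec(\Delta_nf)\le2\Ec(f)+C\eps^2$. Now sum \eqref{eq:one} over $n\ge n_1$, where $n_1\ge n_0$ and $4^{-n_1}\le\eps^2$.
\end{proof}

\subsection{Conclusion}

Let $\eta_h=h^{-d}\eta(\cdot/h)$, with $\eta$ a smooth compactly supported probability density, and let $f_h=(m*\eta_h)^{1/2}$. Then $\|f_h\|=1$, and $f_h$ is supported in $2O$ for small $h$.

Let $g=e^{tW_l}$ with $t\in\Sigma_l-\Sigma_l$. We have $|g(x)-g(y)-(x-y)|\le C\eps|x-y|$. So, uniformly in $y$ and $h$,
\[
\int\big|\det Dg(x)\,\eta_h(g(x)-g(y))-\eta_h(x-y)\big|\,dx\le C\eps .
\]
Integrate in $y$ against $(g^{-1})_*m$. Using \eqref{eq:almost} and $(\sqrt a-\sqrt b)^2\le|a-b|$, we obtain
\[
\|U_gf_h-f_h\|^2\le\big\|(U_gf_h)^2-f_h^2\big\|_{L^1}\le C\eps+\|(g^{-1})_*m-m\|_{TV}\le C\eps .
\]
Thus $\Ec(f_h)\le C\eps$. If $\eps$ was chosen small enough, Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:half}
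\sum_{n\ge n_1}\|\Delta_nf_h\|^2\le\tfrac12\qquad\text{for all small }h.
\end{equation}

Since $m$ is singular, for each $\gamma>0$ there is an open set of volume at most $\gamma$ that carries all but $\gamma$ of the mass of $f_h^2$ when $h$ is small. By Cauchy--Schwarz, $\|f_h\|_{L^1}\le C\gamma^{1/2}$. So the Fourier transform of $f_h$ tends to zero uniformly, and $\sum_{n<n_1}\|\Delta_nf_h\|^2\to0$. This contradicts \eqref{eq:half} and $\|f_h\|=1$. \qed

\section{Proof of Theorem~\ref{thm:ac}: absolute continuity of invariant measures}\label{sec:ac}

The next lemma is a simple form of the finiteness of the Furstenberg entropy; compare \cite{Led,Bax}.

\begin{lemma}\label{lem:entropy}
Let $\nu$ be a $\Pi$-invariant probability measure. For each $i$ there is a Borel set $A^i\subset\supp\mu^i$ with $\mu^i(A^i)=1$ such that $(\psi^i_s)_*\nu_i\ll\nu_i^+$ for all $s\in A^i$.
\end{lemma}

\begin{proof}
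Let $(X,I)$ have law $\nu$, let $H$ have law $\mu^I$ given $(X,I)$, and put $X'=\psi^I_H(X)$. Summing \eqref{eq:stat} over $j$ shows that $X'$ has the law of $X$. Write $[x]$ for the dyadic cube of side $2^{-n}$ containing $x$, and $\Ent$ for Shannon entropy.

The map $\psi^i_{-s}$ is $e^{Cs}$-Lipschitz. So, given $I$, $H$ and $[X']$, the cube $[X]$ takes at most $Ce^{CH}$ values. Since $X$ and $H$ are independent given $I$,
\begin{align*}
\Ent([X']\mid I)\le\Ent([X])&\le\log N+\Ent([X]\mid I,H)\\
&\le\log N+\Ent([X']\mid I,H)+C(1+\EE H).
\end{align*}
Hence $\Ent([X']\mid I)-\Ent([X']\mid I,H)$ is bounded in $n$. This difference equals
\[
\sum_i\nu_i(M)\int D_n^i(s)\,\mu^i(ds),
\]
where $D^i_n(s)$ is the relative entropy, on the partition into cubes, of the normalisation of $(\psi^i_s)_*\nu_i$ with respect to that of $\nu_i^+$. (States with $\nu_i=0$ can be ignored.) As $n\to\infty$, $D^i_n(s)$ increases to the full relative entropy, which is finite only in the case of absolute continuity. The lemma follows by monotone convergence.
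\end{proof}

In particular $\nu_i$ is $(V^i,A^i)$-dominated, and by \eqref{eq:stat},
\begin{equation}\label{eq:step}
\big((\psi^i_s)_*\nu_i\big)\big|_{\{q_{ij}>0\}}\ll\nu_j\qquad(s\in A^i).
\end{equation}
The set $A^i$ is dense in $\supp\mu^i$. Under (A1) it has positive Hausdorff dimension, and under (A2) it has full mass for a uniformly perfect measure. Below, ``the bracket condition'' means the one in the case of Assumption~\ref{as:A} that holds.

The kernel $\Pi$ preserves absolute continuity and total mass. So the absolutely continuous part of an invariant measure is invariant, and hence so is the singular part. By Proposition~\ref{prop:chain} and ergodic decomposition, it suffices to show that no $\Pi$-invariant probability measure is singular. Suppose that $\nu$ is one, and recall that $x^*\in\supp\nu_{i^*}$.

\medskip\noindent\emph{Case {\rm(B3)}.} Let $O$ be an open neighbourhood of $x^*$ on which the bracket condition holds and all off-diagonal $q_{ij}$ are positive. By \eqref{eq:stat}, $\nu_i^+(O)>0$ for some $i$. So for some $s_0\in A^i$ the measure $m=((\psi^i_{s_0})_*\nu_i)|_O$ is nonzero. It is $(V^i,A^i-s_0)$-dominated. By \eqref{eq:step}, $m\ll\nu_j$ for every $j\ne i$, so $m$ is singular and $(V^j,A^j)$-dominated. Theorem~\ref{thm:core}, applied at every point of $O$, gives a contradiction.

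\medskip\noindent\emph{Cases {\rm(B1)} and {\rm(B2)}.} Choose a sequence $i_1=i^*,i_2,\dots,i_n$ that visits every state. We require each $q_{i_li_{l+1}}$ to be positive at $x^*$ in case (B1), and everywhere in case (B2). For $s\in\R_+^n$ and $1\le l\le n$, put
\[
g^s_l=\psi^{i_{l-1}}_{s_{l-1}}\circ\dots\circ\psi^{i_1}_{s_1},\qquad W^s_l=(g^s_l)^*V^{i_l},
\]
with $g_1^s$ the identity. Let $\Sc$ be the set of $s\in\prod_lA^{i_l}$ such that $q_{i_{l-1}i_l}(g^s_l(x^*))>0$ for $2\le l\le n$.

Fix $r$, and consider the finite-dimensional space spanned by the $r$-jets at $x^*$ of the fields $W^s_l$ with $s\in\Sc$. We claim that it contains the jets of all the $W^0_l=V^{i_l}$. Under (B1), this holds because $0$ is in the closure of $\Sc$. Under (B2), the jets are analytic in $s$, and $\Sc$ is a product of uncountable sets. So a linear form that vanishes on the jets for $s\in\Sc$ vanishes on them for all $s\in\R^n_+$. This proves the claim.

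The value at $x^*$ of a bracket of length $r+1$ is a multilinear function of $r$-jets. Hence some finite family of fields $W^s_l$, with $s\in\Sc$, satisfies the bracket condition at $x^*$.

Let $O$ be a neighbourhood of $x^*$ on which the inequalities defining $\Sc$ persist for these finitely many $s$, and let $m=\nu_{i^*}|_O$. By \eqref{eq:step} and induction on $l$, $(g^s_l)_*m\ll\nu_{i_l}$. The flow of $W^s_l$ is $(g^s_l)^{-1}\circ\psi^{i_l}_t\circ g^s_l$, so $m$ is $(W^s_l,A^{i_l})$-dominated. By Theorem~\ref{thm:core}, $m$ is absolutely continuous near $x^*$. But $m$ is singular and $x^*\in\supp m$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:unique}: unique ergodicity}\label{sec:unique}

\subsection{Steering with times in a Cantor set}

The following lemma is needed only under (B2). It is a nonlinear version of the thickness argument of Feng and Wu \cite{FW} for sums of fractal sets. Its first step is the isotropic normalisation of Barthe and Forster \cite{Bar,For}, which makes the number of factors independent of the vectors.

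\begin{lemma}\label{lem:thick}
Let $L\ge64(d+1)\kappa^{-2}$ be an integer and $n=Ld$. Let $\Sigma_1,\dots,\Sigma_n$ be uniformly perfect sets with constant $\kappa$, and let $s^*\in\prod_l\Sigma_l$. Let $\Psi(s,x)\in\R^d$ be $C^1$ near $(s^*,x^*)$, and suppose that the vectors $v_l=\partial_{s_l}\Psi(s^*,x^*)$ can be partitioned into $L$ bases. Then there is a point $y$ that belongs to $\Psi(\prod_l\Sigma_l,x)$ for all $x$ near $x^*$.
\end{lemma}

\begin{proof}
By Hadamard's inequality, the function
\[
T\mapsto\sum_l\log|Tv_l|-L\log|\det T|
\]
is bounded below on $GL_d(\R)$. Let $e$ be a unit vector. Along the curve $\exp(t\,ee^{\top})T$, its derivative at $0$ is $\sum_l\langle Tv_l,e\rangle^2/|Tv_l|^2-L$, and its second derivative is at most $n$. If $T$ is close enough to minimising, the derivative is therefore at least $-L/2$ for every $e$. Replace $\Psi$ by $T\Psi$ and rescale each variable, which does not change $\kappa$. We may thus assume that
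\[
|v_l|=1,\qquad\sum_l|\langle v_l,e\rangle|\ge L/2\quad\text{for all unit vectors }e.
\]

Let $\varrho>0$ and $a_l\in[\kappa\varrho/4,\varrho]$. Comparing support functions, we see that the convex set $\sum_l[-a_l,a_l]v_l$ contains the ball of radius $\kappa L\varrho/8$ about $0$. Each of its points can be written $\sum_lt_la_lv_l$ with $t\in[-1,1]^n$ and all but at most $d$ of the $t_l$ equal to $\pm1$: take an extreme point of the set of representations. After rounding, we obtain
\begin{equation}\label{eq:round}
|w|\le\kappa L\varrho/8\ \Longrightarrow\ \Big|w-\sum_l\pm a_lv_l\Big|\le d\varrho\ \text{ for some choice of signs.}
\end{equation}

Take $r$ so small that $|\partial_{s_l}\Psi-v_l|\le1/n$ whenever $\max_l|s_l-s^*_l|\le2r$ and $x$ is near $x^*$, and so that uniform perfectness holds below scale $r$. Put $r_k=r(\kappa/8)^k$. For each $l$, define points $p_u\in\Sigma_l$ indexed by finite binary words. Set $p_\emptyset=s_l^*$ and $p_{u0}=p_u$, and choose $p_{u1}$ with $\kappa r_{|u|}<|p_{u1}-p_u|\le r_{|u|}$.

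Every infinite word gives a limit point in $\Sigma_l$. Let $c_u$ be the mean of these limits over uniformly random continuations of $u$. Then $|c_u-p_u|\le2r_{|u|}$, $|c_u-s_l^*|\le 2r$, and $c_u$ is the midpoint of $c_{u0}$ and $c_{u1}$. Consequently
\[
\{c_{u0},c_{u1}\}=\{c_u-a_u,\ c_u+a_u\},\qquad\kappa r_{|u|}/4\le a_u\le r_{|u|}.
\]

Let $c^0\in\R^n$ be the vector of the roots $c_\emptyset$, and put $y=\Psi(c^0,x^*)$. For $x$ near $x^*$, we choose successively vectors $c^k$ of nodes of depth $k$ such that
\[
|\Psi(c^k,x)-y|\le\kappa Lr_k/8 .
\]
This holds for $k=0$. Given $c^k$, choose one child in each coordinate by \eqref{eq:round}, with $\varrho=r_k$ and $w=y-\Psi(c^k,x)$. The linearisation error is at most $r_k$. So the new error is at most $(d+1)r_k\le\kappa Lr_{k+1}/8$. The limit of $c^k$ lies in $\prod_l\Sigma_l$ and is mapped to $y$.
\end{proof}

\subsection{Two ergodic measures have a common density point}

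By Theorem~\ref{thm:ac} and Proposition~\ref{prop:chain}, it suffices to show that $\Pi$ is uniquely ergodic. Otherwise there are two mutually singular invariant probability measures $\nu$ and $\nu'$, both absolutely continuous. Let $B_i\subset M$ be the set of Lebesgue density points of $\{d\nu_i/dx>0\}$, and define $B'_i$ in the same way. Then $B_i\cap B_i'=\emptyset$, and $x^*$ is in the closure of both $B_{i^*}$ and $B'_{i^*}$.

By \eqref{eq:step}, the function
\[
s\mapsto\Leb\big((\psi^i_s(B_i)\cap\{q_{ij}>0\})\setminus B_j\big)
\]
vanishes on $A^i$. It is continuous, so it vanishes on $\supp\mu^i$. Diffeomorphisms preserve density points, and therefore, with no exceptional set,
\begin{equation}\label{eq:forward}
x\in B_i,\quad s\in\supp\mu^i,\quad q_{ij}(\psi^i_s(x))>0\quad\Longrightarrow\quad\psi^i_s(x)\in B_j .
\end{equation}
The same holds for the $B_i'$.

Both (A1) and (A2) imply the weak bracket condition at $x^*$. Hence, for some sequence of states $j_1,\dots,j_r$, the map
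\begin{equation}\label{eq:subm}
s\mapsto\psi^{j_r}_{s_r}\circ\dots\circ\psi^{j_1}_{s_1}(x^*)
\end{equation}
is a submersion at some point of $(0,\infty)^r$ \cite[Theorem 5]{BH}.

\medskip\noindent\emph{Case {\rm(B1)}.} Take $s=0$ in \eqref{eq:forward}. Since each $Q(x)$ is irreducible, all the $B_i$ are equal to one set $B$. Then $\psi^i_s(B)\subset B$ whenever $s$ is a finite sum of elements of $\supp\mu^i$. These sums are dense in $\R_+$. By the same continuity and density-point argument, $\psi^i_s(B)\subset B$ for all $s\ge0$, and likewise for $B'$. By the implicit function theorem, the image of a submersion point of \eqref{eq:subm} can be reached from every $x$ near $x^*$. It therefore lies in $B\cap B'$, a contradiction.

\medskip\noindent\emph{Case {\rm(B2)}.} Choose uniformly perfect sets $\Sigma^i\subset\supp\mu^i$ with a common constant $\kappa$, and take $L$ as in Lemma~\ref{lem:thick}. Let $i_1=i^*,i_2,\dots$ be a periodic sequence that visits every state, with $q_{i_li_{l+1}}>0$ everywhere. For a large multiple $n_0$ of the period, $j_1,\dots,j_r$ is a subsequence of $i_1,\dots,i_{n_0}$. Put
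\[
\Psi(s,x)=\psi^{i_{Ln_0}}_{s_{Ln_0}}\circ\dots\circ\psi^{i_1}_{s_1}(x),
\]
and split the variables into $L$ consecutive blocks of length $n_0$.

Each block contains $d$ variables for which the Jacobian determinant of $\Psi(\cdot,x^*)$ is not identically zero on $\R_+^{Ln_0}$. Indeed, setting the unneeded times equal to zero recovers \eqref{eq:subm}. The product of these $L$ determinants is a nonzero analytic function. Each $\Sigma^i$ has an accumulation point, so the product is nonzero at some $s^*\in\prod_l\Sigma^{i_l}$.

Freeze all but the $Ld$ selected variables and apply Lemma~\ref{lem:thick}. The resulting point $y$ is reached, with times in the supports of the holding laws, from a point of $B_{i^*}$ and from a point of $B'_{i^*}$. By \eqref{eq:forward}, $y\in B_{i^*}\cap B'_{i^*}$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:counter}: failure of the classical bracket conditions}\label{sec:counter}

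We first construct a walk on the circle $\T=\R/\mathbb Z$ by successive approximation, in the spirit of Anosov and Katok \cite{AK}. For a continuous $b:\T\to(-1,1)$ and a random variable $S\in[0,1]$, let $\mathcal C(b,S)$ be the chain that moves from $\theta$ to $\theta\pm S$ with probabilities $(1\pm b(\theta))/2$, using an independent copy of $S$ at each step.

\begin{lemma}\label{lem:circle}
There are a continuous $b$ with $|b|\le1/4$ and a variable $S$, whose law satisfies item~2 of Theorem~\ref{thm:counter}, such that $\mathcal C(b,S)$ has two invariant probability measures.
\end{lemma}

\begin{proof}
Suppose first that $S$ has a density between two positive constants on $[0,1]$. By Doeblin's condition, $\mathcal C(b,S)$ has a unique invariant law $\rho(b,S)$, and this law depends analytically on $b$. Let $v(b,S)=\int b\,d\rho(b,S)$. If $b$ is odd and $|b|\le1/4$, the function $a\mapsto v(b+a,S)$ is analytic on $(-1/2,1/2)$. It is odd, by reflection of the circle, and positive for $a>1/4$. So it vanishes at $0$ and has a constant nonzero sign just to the right of $0$.

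We construct variables $S_k$ with such densities, and odd continuous functions $b_k^+,b_k^-$, such that for $k\ge1$
\begin{equation}\label{eq:ind}
|b_k^\pm|\le\tfrac14-2^{-k-2},\qquad|b_k^+-b_k^-|\le2^{-k},\qquad\pm\int\cos(2\pi\theta)\,d\rho(b_k^\pm,S_k)>\tfrac12 .
\end{equation}
We describe the induction step first.

\medskip\noindent\emph{Step 1: a slow variable.} Put $y^+=0$ and $y^-=1/2$. Let $\chi:\T\to[0,1]$ be even and continuous, equal to $1$ within distance $1/8$ of $y^+$ and to $0$ within distance $1/8$ of $y^-$. Define
\[
b^\pm(\theta,y)=\chi(y)b_k^+(\theta)+(1-\chi(y))b_k^-(\theta)+g^\pm(y),\qquad D^\pm(y)=v(b^\pm(\cdot,y),S_k).
\]
Here $g^\pm$ is odd and continuous, vanishes outside $(y^\pm-1/8,y^\pm+1/8)$, and satisfies $|g^\pm|\le2^{-k-3}$. Then $D^\pm$ is odd and vanishes outside the same interval. By the first paragraph, we can choose $g^\pm$ so that $D^\pm<0$ on $(y^\pm,y^\pm+1/8)$. The periodic function $\int_0^yD^\pm$ then has its unique maximum at $y^\pm$.

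Let $\xi\in[0,1)$ be the fractional part of a Gaussian variable with mean $\delta$ and variance $\delta/K$, independent of $S_k$. Consider the chain on $\T^2$ that moves by $+(S_k,\xi)$ or $-(S_k,\xi)$, with probabilities $(1+b^\pm(\theta,y))/2$ and $(1-b^\pm(\theta,y))/2$. It has a unique invariant law $\rho^\pm_\delta$.

Any limit point of $\rho^\pm_\delta$ as $\delta\to0$ is invariant for the chain with $y$ frozen. So its conditional law given $y$ is $\rho(b^\pm(\cdot,y),S_k)$. To find its $y$-marginal $m^\pm$, test the invariance of $\rho_\delta^\pm$ on a smooth function $f(y)$, divide by $\delta$ and pass to the limit. This gives
\[
\int\Big(D^\pm f'+\frac{f''}{2K}\Big)\,dm^\pm=0,\qquad\text{hence}\qquad m^\pm(dy)\propto\exp\Big(2K\int_0^yD^\pm\Big)\,dy .
\]
As $K\to\infty$, $m^\pm$ concentrates at $y^\pm$, where $b^\pm(\cdot,y^\pm)=b^\pm_k$. Fix $K$ large and then $\delta$ small, so that $\pm\int\cos(2\pi\theta)\,d\rho^\pm_\delta>1/2$.

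\medskip\noindent\emph{Step 2: storing the slow variable in the digits of $\theta$.} For an integer $n=n_{k+1}$, put
\[
S_{k+1}=\frac{\lfloor nS_k\rfloor+\xi}{n},\qquad b^\pm_{k+1}(\theta)=b^\pm(\theta,n\theta).
\]
The functions $b^\pm_{k+1}$ are odd and satisfy the first two bounds of \eqref{eq:ind}. The density of $S_{k+1}$ is bounded below by a positive constant, and above by a constant $C_{k+1}$ that does not depend on $n$.

We have $|S_{k+1}-S_k|\le1/n$ and $nS_{k+1}=\xi$ modulo $1$. So, as $n\to\infty$, every limit point of the law of $(\theta,n\theta)$ under $\rho(b^\pm_{k+1},S_{k+1})$ is invariant for the chain on $\T^2$, and thus equals $\rho^\pm_\delta$. The last bound of \eqref{eq:ind} therefore holds for large $n$. We take for $n_{k+1}$ a large proper multiple of $n_k$ with $\log n_{k+1}\ge C_{k+1}$.

To start the induction, use the same formulas with $S_0$ uniform, $b_0^\pm=0$ and $n_1=1$. Then $\mathcal C(b_1^\pm,S_1)$ is the $y$-chain itself, and the concentration of $m^\pm$ at $y^\pm$ gives \eqref{eq:ind} for $k=1$.

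\medskip\noindent\emph{Step 3: the limit.} Both sequences $b_k^\pm$ converge uniformly to the same function $b$. The variables $S_k$ converge to a variable $S$, and $|S-S_k|\le1/n_{k+1}$ because the grids are nested. Weak limit points of $\rho(b_k^+,S_k)$ and of $\rho(b_k^-,S_k)$ are invariant for $\mathcal C(b,S)$, and they differ by \eqref{eq:ind}. The law $\mu$ of $S$ has support $[0,1]$. If $k\ge2$ and $1/n_{k+1}\le|J|\le1/n_k$, then
\[
\mu(J)\le3C_k|J|\le3|J|\log(1/|J|).\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:counter}, identify $\R^2$ with $\mathbb C$ and write $x=|x|e^{2\pi\mathrm i\theta}$. Let $M=\{1\le|x|^2\le2\}$ and $E=\{0,+,-\}$, and put
\[
F^0(x)=(2-|x|^2)\,x,\qquad F^\pm(x)=(1-|x|^2\pm2\pi\mathrm i)\,x .
\]
Take $b$ and $\mu$ from Lemma~\ref{lem:circle}, and set
\[
q_{\pm,0}=1,\qquad q_{0,\pm}(x)=\tfrac12\big(1\pm\min(1,|x|)\,b(\theta)\big).
\]
The annulus is positively invariant and $Q$ is globally irreducible. The differences $F^+-F^-$ and $F^0-F^+$ span $\R^2$ on $M$, so the strong bracket condition holds there.

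The point $(1,0,0)$ is accessible. Indeed, stays of length close to $1$ in state $+$, separated by very short stays in state $0$, bring $|x|$ close to $1$. A last stay in state $+$ adjusts the angle. Such itineraries have positive probability because $\supp\mu=[0,1]$.

Finally, $(\theta,I)$ is a Markov factor of the jump chain, and $\theta$ observed at the visits to state $0$ is the chain $\mathcal C(b,S)$. By the Krylov--Bogoliubov argument, each of its two invariant laws lifts to a $\Pi$-invariant probability measure $\nu$. The angle does not move in state $0$, so that invariant law is the law of $\theta$ under $\pi_\nu$ given $I=0$. The two measures $\pi_\nu$ are therefore distinct. \qed

\end{document}
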